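\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\vH}{\vec{H}}
\newcommand{\vW}{\vec{W}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Stability estimates for the Willmore flow]{A short proof of the stability estimates\\ for the Willmore flow with small energy}
\author{Claude}
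\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuwert and Scheuer proved in 2019 that along a Willmore flow of spheres with small
energy, the area, barycenter and quadratic moment change by at most a multiple of the
initial energy. In codimension one the same holds for the volume and the total mean
curvature. We give a short proof, which needs no space-time estimates for the curvature.
An average of Simon's monotonicity identity shows that three of the five quantities are
determined by the area, up to an error of the order of the energy. By conformal
invariance, the other two move no faster than a multiple of the energy dissipation.
Estimates of De Lellis--M\"uller and R\"oger--Sch\"atzle follow on the way.
\end{abstract}

\keywords{Willmore flow; monotonicity identity; nearly umbilical surface}
\maketitle

\section{Introduction}

The study of the Willmore flow goes back to Kuwert and Sch\"atzle \cite{KS01,KS02} and
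to Simonett \cite{Simonett}. This note is about flows of immersed spheres
$f\colon\bbS^2\to\R^n$, $n\geq3$, which start with a small value of
\[
\cE(f)=\int_{\bbS^2}|A^\circ|^2\,d\mu_g .
\]
We write $g$ for the induced metric, $A$ for the vector-valued second fundamental form,
$\vH$ for its trace, and $A^\circ=A-\frac12 g\otimes\vH$. By the Gau{\ss} equation and
the Gau{\ss}--Bonnet theorem, the Willmore energy is
\begin{equation}\label{gauss}
\cW(f)=\frac14\int_{\bbS^2}|\vH|^2\,d\mu_g=4\pi+\frac12\,\cE(f).
\end{equation}
The $L^2$ gradient of $\cE$ is the normal field given in an orthonormal frame by
\[
\vW=\vW(f)=\Delta^\perp\vH+\sum_{i,j}\ip{A^\circ_{ij}}{\vH}A^\circ_{ij},
\]
and the Willmore flow is the equation $\partial_tf=-\vW(f)$. Its behaviour for large
times is known when the energy is small.

\begin{theorem}[{\cite[Thm.~5.1]{KS01}}]\label{thmconv}
If $\cE(f_0)$ is below a positive constant depending only on $n$, then the Willmore flow
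of $f_0\colon\bbS^2\to\R^n$ is global and converges smoothly to a round sphere.
\end{theorem}

To locate the limit, Kuwert and Scheuer \cite{KSch} followed the area, the barycenter
and the quadratic moment,
\begin{gather*}
\cA(f)=\int_{\bbS^2}d\mu_g,\qquad
\cC(f)=\frac1{\cA(f)}\int_{\bbS^2}f\,d\mu_g,\\
\cQ(f)=\frac1{\cA(f)}\int_{\bbS^2}|f-\cC(f)|^2\,d\mu_g .
\end{gather*}
If $n=3$ and $\cE(f)<8\pi$, then $f$ is an embedding, see \cite{LY} or \eqref{mono}
below. With $\nu$ the interior unit normal and $\vH=H\nu$, the enclosed volume and the
total mean curvature are
\[
\cV(f)=-\frac13\int_{\bbS^2}\ip f\nu\,d\mu_g,\qquad
\cH(f)=\int_{\bbS^2}H\,d\mu_g .
\]
Our purpose is to give a simpler proof of their main result, \cite[Thm.~1.2]{KSch}.

\begin{theorem}[stability]\label{thmmain}
For each $n\geq3$ there are $\ve_0>0$ and $C<\infty$ such that the following holds for
every smooth immersion $f_0\colon\bbS^2\to\R^n$ with $\cA(f_0)=4\pi$ and
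$\cE(f_0)<\ve_0$. The Willmore flow $f$ of $f_0$ is defined on $[0,\infty)$, and at
every time
\begin{equation}\label{main1}
|\cA(f)-\cA(f_0)|+|\cC(f)-\cC(f_0)|+|\cQ(f)-\cQ(f_0)|\leq C\,\cE(f_0).
\end{equation}
If $n=3$, then also
\begin{equation}\label{main2}
|\cV(f)-\cV(f_0)|+|\cH(f)-\cH(f_0)|\leq C\,\cE(f_0).
\end{equation}
\end{theorem}

Theorem \ref{thmconv} does not enter our proof. As in \cite{KSch}, it allows one to let
$t\to\infty$ in \eqref{main1} and \eqref{main2}.

\begin{corollary}[limit sphere]
If $\ve_0$ is small enough, the center $x$ and the radius $R$ of the limit sphere satisfy
\[
|R-1|+|x-\cC(f_0)|+|R^2-\cQ(f_0)|\leq C\,\cE(f_0),
\]
and for $n=3$ also
$|\frac{4\pi}3R^3-\cV(f_0)|+|8\pi R-\cH(f_0)|\leq C\,\cE(f_0)$.
\end{corollary}

The proof in \cite{KSch} differentiates the quantities in time and integrates by parts
until each term is quadratically small. These terms are then bounded by three results of
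\cite{KS01}, namely Theorem 2.9, Proposition 3.4 and Theorem 5.2. They provide an
$L^\infty$ bound for $A^\circ$, space-time bounds for up to two derivatives of $A$, and
the area estimate. We use none of them. Instead we show that a surface with $\cC(f)=0$
and $\cQ(f)=1$ satisfies
\begin{equation}\label{key}
\big\||f|^2-1\big\|_{L^\infty}+\|\vH+2f\|_{L^2}\leq C\,\cE(f)^{1/2}.
\end{equation}
By expanding three squares, one then reads off $\cQ$, $\cV$ and $\cH$ from the area,
without reference to the flow. Moreover, \eqref{key} says that the $L^2$ gradients of
$\cA$ and $\cC$ are close to conformal Killing fields, and these are orthogonal to $\vW$.

Several ideas come from earlier work. Testing the flow with conformal Killing fields is
taken from \cite{KSch}. Lamm and Sch\"atzle \cite[Props.~2.2 and 2.4]{LS} were the first
to derive rigidity from the remainder in Simon's monotonicity identity, and they proved
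the $L^2$ bound in \eqref{key} after a suitable translation and scaling. They select one
base point, compare the surface with the mean curvature sphere there, and use currents
and a Lipschitz approximation to find its radius. The new step here is to average over
all base points, after which three integrations by parts give \eqref{key}. The inequality
of Lemma \ref{lemgap} also follows from \cite[Thm.~2.9]{KS01}. Our direct proof combines
\eqref{key} with the use of Simons' identity in the area estimate of \cite{KS01}.

Section 2 lists the standard facts that we quote, and Section 3 contains the proof. In
Section 4 we note that two rigidity estimates, obtained in \cite{KSch} by running the
flow, already follow from our lemmas for a single surface.

\section{Known estimates}

Let $f\colon\bbS^2\to\R^n$ be a smooth immersion. Integrals are taken over $\bbS^2$ with
respect to $\mu_g$, and $\|\cdot\|$ is the $L^2$ norm. We denote by $v^\top$ and
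$v^\perp$ the tangential and normal parts of a vector along $f$. Constants $C$ depend
only on $n$.

Since $\Delta_gf=\vH$, every smooth function $\varphi$ satisfies
\begin{equation}\label{div}
\int\varphi\,\vH=-\int\grad\varphi,\qquad
\int\varphi\,\ip{\vH}{f}=-\int\big(2\varphi+\ip{\grad\varphi}{f}\big).
\end{equation}
Here gradients are viewed as vectors in $\R^n$, so that $\grad|f-y|^2=2(f-y)^\top$.
The invariance of $\cE$ under translations, dilations and special conformal maps
\cite{Chen} gives, for any $e\in\R^n$,
\begin{equation}\label{conf}
\int\ip{\vW}{e}=\int\ip{\vW}{f}=\int\big\langle\vW,\,2\ip fe f-|f|^2e\big\rangle=0 .
\end{equation}
The equations of Codazzi and Simons, see \cite[Sect.~2]{KS01}, read
\[
\nabla\vH=2\operatorname{div}A^\circ,\qquad
\Delta A^\circ=(\nabla^2\vH)^\circ+\tfrac12|\vH|^2A^\circ+O(|A^\circ|^3),
\]
where $\nabla$ is the normal connection and $(\cdot)^\circ$ is the symmetric tracefree
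part. The first gives $|\nabla\vH|^2\leq8|\nabla A^\circ|^2$. Multiplying the second by
$A^\circ$ and integrating, we get
\begin{equation}\label{simons}
2\|\nabla A^\circ\|^2+\int|\vH|^2|A^\circ|^2\leq\|\nabla\vH\|^2+C\int|A^\circ|^4 .
\end{equation}
We also need the Michael--Simon inequality \cite{MS}: for smooth $\varphi\geq0$,
\begin{equation}\label{ms}
\|\varphi\|\leq C\int\big(|\grad\varphi|+|\vH|\,\varphi\big).
\end{equation}
Next we recall the monotonicity identity, in the limit of small and large radii, together
with two of its consequences.

\begin{theorem}[{Simon \cite[(1.2), (1.3), Lemma 1.1]{Simon}}]
For $y\in\R^n$ let $\theta(y)$ be the number of points in $f^{-1}\{y\}$. Then for all
$\varrho>0$
\begin{align}
\int\Big|\vH+4\,\frac{(f-y)^\perp}{|f-y|^2}\Big|^2&=4\cW(f)-16\pi\theta(y),\label{mono}\\
\mu_g\big(f^{-1}(B_\varrho(y))\big)&\leq C\,\cW(f)\,\varrho^2,\label{ratio}\\
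\big(\diam f(\bbS^2)\big)^2&\leq C\,\cW(f)\,\cA(f).\label{diam}
\end{align}
\end{theorem}

By \eqref{gauss}, the right side of \eqref{mono} is at most $2\cE(f)$ when
$y\in f(\bbS^2)$. The last result is the general lower bound for the lifespan. It is used
only to show that the flow is global.

\begin{theorem}[{\cite[Thm.~1.2]{KS02}}]\label{thmlife}
There are $\ve_1,c>0$, depending only on $n$, with the following property. If
$\int_{f^{-1}(B_\varrho(y))}|A|^2\,d\mu_g\leq\ve_1$ for some $\varrho>0$ and all
$y\in\R^n$, then the maximal smooth Willmore flow starting at $f$ exists at least for
the time $c\varrho^4$.
\end{theorem}

\section{Proof of Theorem \ref{thmmain}}

We call an immersion \emph{normalized} if $\cC(f)=0$ and $\cQ(f)=1$. In the following
three lemmas $f$ is a fixed normalized immersion with $\cE(f)<\ve_0$, where
$\ve_0=\ve_0(n)\leq1$ is sufficiently small. We put
\[
\delta=\cE(f)^{1/2},\qquad u=|f|^2-1,\qquad\text{so that}\quad\int f=0,\quad\int u=0 .
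\]

\begin{lemma}\label{lemsphere}
We have $C^{-1}\leq\cA\leq C$, $|f|\leq C$ and
\[
\max|u|+\|\vH+2f\|\leq C\delta .
\]
\end{lemma}

\begin{proof}
Taking $\varphi=1$ in \eqref{div} gives $\int\ip{\vH}{f}=-2\cA$, hence
\begin{equation}\label{square1}
\|\vH+2f\|^2=4(\cW-\cA).
\end{equation}
In particular $\cA\leq\cW\leq C$. The origin lies in the convex hull of the surface, so
\eqref{diam} yields $1\leq\max|f|^2\leq C\cA$. This proves the first two claims.

For $y\in f(\bbS^2)$ we multiply the field in \eqref{mono} by the bounded function
$|f-y|^2$ and obtain
\[
F_y:=|f-y|^2\vH+4(f-y)^\perp,\qquad\|F_y\|\leq C\delta .
\]
Now average over $y=f(q)$, $q\in\bbS^2$, with respect to $\mu_g$. The mean values of $y$
and $|y|^2$ are $0$ and $1$, so the average of $F_y$ is
\[
Z:=(|f|^2+1)\vH+4f^\perp,\qquad\|Z\|\leq C\delta .
\]
From \eqref{div} and $v^\perp=v-v^\top$ we compute
\begin{align*}
\int Z&=-2\int f^\top+4\int f^\perp=-6\int f^\top,\\
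\int\ip{F_y}{f}&=-2\int|f-y|^2+4\int\ip{f-y}{f}-6\int\ip{(f-y)^\top}{f}\\
&=-2\cA\,(|y|^2-1)-6\|f^\top\|^2+6\int\ip{f^\top}{y}.
\end{align*}
Therefore, for each $q\in\bbS^2$ and $y=f(q)$,
\[
\Big|2\cA\,u(q)+6\|f^\top\|^2\Big|=\Big|\int\big(\ip{F_y}{f}+\ip Zy\big)\Big|\leq C\delta .
\]
As $u$ has mean value zero, this implies first $\|f^\top\|^2\leq C\delta$ and then
$\max|u|\leq C\delta$. It follows that
\[
Y:=\vH+2f^\perp=\tfrac12(Z-u\vH)\qquad\text{satisfies}\quad\|Y\|\leq C\delta .
\]
It remains to improve the bound for $f^\top$. We take $\varphi=u$ in \eqref{div} and
insert $\ip{\vH}{f}=\ip Yf-2-2u+2|f^\top|^2$. Using $\int u=0$, we find
\[
2\|f^\top\|^2=-\int u\,\ip{\vH}{f}
=-\int u\,\big(\ip Yf-2u+2|f^\top|^2\big)\leq C\delta^2 .
\]
Thus $\|\vH+2f\|^2=\|Y\|^2+4\|f^\top\|^2\leq C\delta^2$.
\end{proof}

\begin{lemma}\label{lemvalues}
We have $|\cA-4\pi|\leq C\delta^2$. If $n=3$, then also
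\[
\|H-2\|^2+|\cH-8\pi|+\big|\cV-\tfrac{4\pi}3\big|\leq C\delta^2 .
\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{square1}, \eqref{gauss} and Lemma \ref{lemsphere}.
Let $n=3$. We control the sign of $H$ by Willmore's classical argument \cite{Willmore}.
For $e\in\bbS^2$, at a minimum point of $\ip fe$ we have $\nu=e$, and both principal
curvatures are nonnegative. So $\nu$ maps the set $\Gamma=\{H\geq0,\ K\geq0\}$ onto
$\bbS^2$, where $K$ is the Gau{\ss} curvature. Hence
\[
4\pi\leq\int_\Gamma K\leq\frac14\int_{\{H\geq0\}}H^2,
\]
and by \eqref{gauss} the negative part of $H$ satisfies $\|H^-\|^2\leq2\delta^2$. Since
\[
|H-2|\leq\big||H|-2\big|+2H^-\leq|\vH+2f|+2|u|+2H^-,
\]
Lemma \ref{lemsphere} gives $\|H-2\|\leq C\delta$. From $2(f+\nu)=(\vH+2f)-(H-2)\nu$ we
then get $\|f+\nu\|\leq C\delta$. The remaining claims follow from
\[
\|H-2\|^2=4(\cW-\cH+\cA),\qquad\|f+\nu\|^2=2\cA-6\cV .\qedhere
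\]
\end{proof}

\begin{lemma}\label{lemgap}
We have $\delta\leq C\|\vW\|$.
\end{lemma}

\begin{proof}
Apply \eqref{ms} to $\varphi=|A^\circ|^2$, and use Cauchy--Schwarz, then \eqref{simons}
and $|\nabla\vH|^2\leq8|\nabla A^\circ|^2$. This gives
\[
\int|A^\circ|^4\leq C\delta^2\int\big(|\nabla A^\circ|^2+|\vH|^2|A^\circ|^2\big)
\leq C\delta^2\Big(\|\nabla A^\circ\|^2+\int|A^\circ|^4\Big).
\]
For small $\ve_0$ the last term can be absorbed, so that
\begin{equation}\label{quartic}
\delta^4\leq\cA\int|A^\circ|^4\leq C\delta^2\,\|\nabla A^\circ\|^2 .
\end{equation}
By the definition of $\vW$, \eqref{simons} and \eqref{quartic}, we have for small $\ve_0$
\begin{align*}
-\int\ip{\vW}{\vH}&\geq\|\nabla\vH\|^2-\int|\vH|^2|A^\circ|^2\\
&\geq2\|\nabla A^\circ\|^2-C\int|A^\circ|^4\geq\|\nabla A^\circ\|^2 .
\end{align*}
We may assume $\delta>0$. Then \eqref{quartic}, \eqref{conf} and Lemma \ref{lemsphere}
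yield
\[
\delta^2\leq C\|\nabla A^\circ\|^2\leq-C\int\ip{\vW}{\vH+2f}\leq C\delta\,\|\vW\| .\qedhere
\]
\end{proof}

Now let $f$ be the maximal Willmore flow of $f_0$, defined on $[0,T)$, and put
$\cE_0=\cE(f_0)$. We have $\partial_t\,d\mu_g=\ip{\vH}{\vW}\,d\mu_g$, and
$\int\vW=0$ by \eqref{conf}. Therefore
\begin{equation}\label{evol}
\cE'=-\|\vW\|^2,\qquad\cA'=\int\ip{\vH}{\vW},\qquad
\cA\,\cC'=\int\ip{\vH}{\vW}\,(f-\cC).
\end{equation}
In particular $\cE\leq\cE_0$. So at every time the lemmas apply to the normalized
immersion
\[
\hat f=(f-\cC)/r,\qquad\text{where }r=\cQ^{1/2}.
\]

\medskip
\noindent\emph{Area and barycenter estimates:}
Suppose first that $f$ is normalized at the time considered. For a unit vector $e$ we
decompose
\begin{align*}
\vH&=(\vH+2f)-\big[2f\big],\\
\ip fe\,\vH&=\ip fe\,(\vH+2f)-u\,e-\big[2\ip fe f-|f|^2e+e\big].
\end{align*}
The fields in square brackets are $L^2$-orthogonal to $\vW$ by \eqref{conf}. The other
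terms on the right have $L^2$ norm at most $C\delta$ by Lemma \ref{lemsphere}. Hence
\eqref{evol} and Lemma \ref{lemgap} give
\[
|\cA'|+|\cC'|\leq C\delta\,\|\vW\|\leq C\|\vW\|^2 .
\]
In general we apply this bound to $\hat f$. Under $f\mapsto\lambda f$, the expressions
for $\cE'$, $\cA'$ and $\cC'$ in \eqref{evol} scale like $\lambda^{-4}$, $\lambda^{-2}$
and $\lambda^{-3}$. Since $r^2=\cA/\cA(\hat f)\leq C\cA$, we obtain on $[0,T)$
\[
|\cA'|\leq-C\cA\,\cE',\qquad|\cC'|\leq-C\cA^{1/2}\,\cE' .
\]
Integrating the first inequality gives $|\log(\cA/4\pi)|\leq C\cE_0$. Thus $\cA$ is
bounded, and we can integrate the second. The result is
\begin{equation}\label{areabary}
|\cA(f)-4\pi|+|\cC(f)-\cC(f_0)|\leq C\cE_0 .
\end{equation}

\medskip
\noindent\emph{Quadratic moment, volume and mean curvature estimates:}
By scaling,
\[
\cQ(f)=r^2=\frac{\cA(f)}{\cA(\hat f)},\qquad
\cV(f)=r^3\,\cV(\hat f),\qquad\cH(f)=r\,\cH(\hat f),
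\]
the last two for $n=3$. So \eqref{areabary} and Lemma \ref{lemvalues} show that
\[
|\cQ(f)-1|\leq C\cE_0,\qquad
\big|\cV(f)-\tfrac{4\pi}3\big|+|\cH(f)-8\pi|\leq C\cE_0 .
\]
This holds at every time, including $t=0$, which proves \eqref{main1} and \eqref{main2}
on $[0,T)$.

\medskip
\noindent\emph{Long-time existence:}
For small $\ve_0$ we have just seen that $r\geq\frac12$. Let $U=f^{-1}(B_\varrho(y))$.
The integral of $|\vH|^2$ over $U$ is scale invariant, so Lemma \ref{lemsphere} for
$\hat f$ and \eqref{ratio} give
\[
\int_U|A|^2=\int_U\big(|A^\circ|^2+\tfrac12|\vH|^2\big)
\leq C\cE_0+Cr^{-2}\mu_g(U)\leq C(\ve_0+\varrho^2).
\]
We choose $\ve_0$ and $\varrho$, depending only on $n$, so that the right side is at most
$\ve_1$. Theorem \ref{thmlife} then yields $T\geq t+c\varrho^4$ for every $t<T$. Hence
$T=\infty$, and Theorem \ref{thmmain} is proved.\qed

\section{Applications}

Kuwert and Scheuer deduced the following two results from their estimates for the limit
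sphere. Both are immediate from Lemma \ref{lemvalues}, so the flow is not needed. For the
first, another proof by monotonicity is given in \cite{LS}.

\begin{theorem}[De Lellis \& M\"uller \cite{DLM}]
Let $f\colon\bbS^2\to\R^3$ be an immersion with Weingarten operator $S$, and let
$\bar H$ be the mean value of $H$. Then, with a universal constant $C$,
\[
\int_{\bbS^2}\Big|S-\frac{\bar H}2\,\mathrm{Id}\Big|^2d\mu_g\leq C\,\cE(f).
\]
\end{theorem}

\begin{proof}
Both sides are invariant under translations and dilations, so let $f$ be normalized. The
left side is the minimum over $\lambda\in\R$ of
\[
\|S-\lambda\,\mathrm{Id}\|^2=\cE(f)+\tfrac12\|H-2\lambda\|^2 .
\]
If $\cE(f)<\ve_0$, take $\lambda=1$ and use Lemma \ref{lemvalues}. Otherwise take
$\lambda=0$, which by \eqref{gauss} gives the value
$2\cE(f)+8\pi\leq(2+8\pi/\ve_0)\,\cE(f)$.
\end{proof}

\begin{theorem}[R\"oger \& Sch\"atzle \cite{RS}]
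If $f\colon\bbS^2\to\R^3$ is an immersion and $\cE(f)$ is below a universal positive
constant, then
\[
\cA(f)\,\cV(f)^{-2/3}\leq(36\pi)^{1/3}+C\,\cE(f).
\]
\end{theorem}

\begin{proof}
We may again normalize $f$. Lemma \ref{lemvalues} gives $\cA(f)\leq4\pi+C\cE(f)$ and
$\cV(f)\geq\frac{4\pi}3-C\cE(f)$, and $4\pi\,(4\pi/3)^{-2/3}=(36\pi)^{1/3}$.
\end{proof}

\end{document}
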